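\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{longtable}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Qcoh}{Qcoh}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\theoremstyle{definition}
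\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]

\begin{document}

\begin{center}
{\bf {\LARGE Gluing noncommutative crepant resolutions: toric singularities of split polytopes}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\begin{abstract}
Van den Bergh's conjecture predicts that the Gorenstein toric singularity of any lattice polytope $P$ has a noncommutative crepant resolution. We prove this, in every dimension, when $P$ can be cut into quasi-symmetric lattice polytopes by hyperplanes which do not meet in its interior. This applies in particular to all stacked polytopes. The proof rests on an extension to sheaves of algebras, and hence to orbifolds, of Van den Bergh's tilting theorem for morphisms with one-dimensional fibers. The conjecture for arbitrary $P$ is not settled here.
\end{abstract}

\section{Introduction}\label{1}

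Let $R$ be a normal Gorenstein domain. A noncommutative crepant resolution (NCCR) of $R$, introduced by Van den Bergh \cite{V2}, is an algebra $\End_R(M)$ which serves as a substitute for a crepant resolution of $\Spec R$. If $R=R_P$ is the toric ring of the cone over a lattice polytope $P$, then any triangulation of $P$ gives a crepant resolution by a Deligne--Mumford stack, and it is conjectured that $R_P$ always has an NCCR as well (see \cite{V3}, \cite[Conjecture 2.3]{Ma}). When $P$ is a polygon, this was proved by Broomhead \cite{Br} by means of dimer models (see also \cite{IU}, \cite{SV3}). In higher dimensions the main general result is that of \v{S}penko and Van den Bergh \cite{SV1}, who treated the case where $P$ is \emph{quasi-symmetric}. This class contains simplices, polytopes with $\dim P+2$ vertices (cf.\ \cite{V2}, \cite{MS}) and Lawrence polytopes. Some Hibi rings are treated in \cite{HiN}. The NCCRs in all these results are \emph{splitting}, that is, $M$ is a direct sum of modules of rank one. Splitting NCCRs need not exist when $\dim R\ge4$ \cite{SV1}, and constructions using summands of higher rank are given in \cite{SV2} and \cite{HaN}.

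In this article we show that NCCRs of the pieces of a polytope can be glued. We cut $P$ by finitely many hyperplanes which pass through its interior and no two of which meet there. If all the resulting pieces are lattice polytopes, we speak of a \emph{split subdivision}. The pieces are its \emph{cells}, and the sections of $P$ by the hyperplanes are its \emph{walls}. Our main result is the following.

\begin{thm}[=Theorem \ref{main2}]\label{main1}
Let $P$ be a lattice polytope of any dimension with a split subdivision. Then $R_P$ has an NCCR in each of the following cases.
\begin{enumerate}
\item[(1)] Every cell is quasi-symmetric.
\item[(2)] For every cell $Q$ the ring $R_Q$ has a splitting NCCR, and every wall is a simplex.
\item[(3)] For one cell $Q_0$ the ring $R_{Q_0}$ has a splitting NCCR, and every other cell is a pyramid over its wall facing $Q_0$.
\item[(4)] For every cell $Q$ the ring $R_Q$ has an NCCR given by a module with a summand of rank one, and every wall is a unimodular simplex.
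\end{enumerate}
\end{thm}

Case (1) contains both the quasi-symmetric case, where there is no wall, and the case of polygons, which are cut into triangles by diagonals. It also covers every stacked lattice polytope, with no restriction on the dimension, the number of vertices or the volumes of the simplices. A stacked polytope of dimension $d\ge3$ with at least $d+3$ vertices is never quasi-symmetric, and to our knowledge the conjecture was open for this class. Case (3) covers, for instance, the fourfolds given by bipyramids over arbitrary lattice polygons. Summands of higher rank cannot be avoided in Theorem \ref{main1} (Example \ref{ex:prism}). We stress that the theorem falls short of the full conjecture, since many polytopes admit no nontrivial split subdivision.

A split subdivision defines a crepant partial resolution $W\to\Spec R_P$ whose fibers have dimension at most one, and the NCCRs of the cells form a sheaf of algebras $\cA$ on $W$. Theorem \ref{main1} is deduced from the following statement, which has nothing to do with toric geometry.

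\begin{thm}[cf.\ Theorem \ref{thm:tilting}]\label{main:tilting}
Let $W$ be projective over an affine scheme, with fibers of dimension at most one, and let $\cA$ be a coherent sheaf of $\cO_W$-algebras. Suppose that there are orthogonal idempotents $e_1,\dots,e_r\in H^0(W,\cA)$ with sum $1$ such that $H^1(W,e_j\cA e_j)=0$ for all $j$. Then $\cA$ has a locally projective tilting module.
\end{thm}

For $\cA=\cO_W$ this is the theorem of Van den Bergh \cite{V1}. The point is that nothing is assumed about the blocks $e_i\cA e_j$ with $i\ne j$. In particular, if $W$ is normal and $H^1(W,\cO_W)=0$, the hypothesis holds for the endomorphism algebra of \emph{any} direct sum of reflexive sheaves of rank one.

The closest earlier work is \cite{SV3}, where Broomhead's theorem is reproved by constructing a tilting bundle on a stacky resolution with one-dimensional fibers. There the line bundles are chosen so that all their mutual extensions vanish. We make no such choice. Instead we add the idempotents one at a time, and we correct each new summand by universal extensions with the previous ones on both sides. Universal extensions are used in this way in \cite{V1}, \cite{TU} and \cite{HP}, and idempotents are used to study noncommutative curves in \cite{BDG}. The inductive step is modeled on silting reduction \cite{IY}. What makes it work is that the previous summands already form a tilting module for a whole corner of $\cA$, so that the corrections create no self-extensions (Proposition \ref{prop:step}).

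The contents are as follows. Section \ref{2} collects what we need about splitting NCCRs of toric rings. In Section \ref{3} we construct the tilting module, show that it yields an NCCR, and give examples. Theorem \ref{main1} is proved in Section \ref{4}. A table of symbols is appended.

\vspace{5mm}
\noindent\underline{Conventions \& Notations}\\
All schemes and stacks are separated and of finite type over $\C$. Modules over a sheaf of algebras are right modules. We abbreviate maximal Cohen--Macaulay to MCM, and $\add M$ denotes the class of direct summands of finite direct sums of copies of $M$. The set of vertices of a polytope $Q$ is written $V(Q)$.

\section{NCCRs of toric singularities}\label{2}

\subsection{Definitions}\label{2.1}

Let $R$ be a normal Gorenstein domain. A nonzero reflexive $R$-module $M$ \emph{gives an NCCR} if $\End_R(M)$ is an MCM $R$-module and has finite global dimension. This property depends only on $\add M$. It is preserved by localization and by passing to $R[t]$ or $R[t^{\pm1}]$. We will use the following maximality.

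\begin{prop}[{\cite[Proposition 4.5]{IW}}]\label{prop:IW}
If $M$ gives an NCCR and $L$ is a reflexive module such that $\End_R(M\oplus L)$ is MCM, then $L\in\add M$.
\end{prop}

Put $N=\Z^{d}\oplus\Z$ and let $N^\vee$ be the dual lattice. We place all lattice polytopes in the hyperplane $\R^d\times\{1\}\subset N_\R$. For a lattice polytope $Q$, not necessarily of dimension $d$, let $U_Q=\Spec R_Q$ be the affine toric variety of the cone over $Q$. It is normal and Gorenstein, and its invariant prime divisors $D_v$ are indexed by $v\in V(Q)$. For $a\in\Z^{V(Q)}$ we set
$$R_Q(a)=H^0\Big(U_Q,\cO\big(\textstyle\sum_v a_vD_v\big)\Big)=\bigoplus_{\substack{m\in N^\vee\\ m(v)+a_v\ge0\ (\forall v)}}\C\chi^m .$$
Every reflexive module of rank one is of this form, and $\Cl(U_Q)$ is the cokernel of the evaluation map $N^\vee\to\Z^{V(Q)}$. A simplex $Q$ is \emph{unimodular} if $V(Q)$ is part of a basis of $N$. We refer to \cite{CLS} for toric geometry.

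\subsection{Resolving sets}\label{2.2}

\begin{dfn}
A subset $S\subset\Z^{V(Q)}$ is \textbf{resolving} for $Q$ if it is a finite union of $N^\vee$-orbits and $M_S:=\bigoplus_{a\in S/N^\vee}R_Q(a)$ gives an NCCR of $R_Q$.
\end{dfn}

Thus $R_Q$ has a splitting NCCR if and only if $Q$ has a resolving set. If $F$ is a face of $Q$, then $R_F$ is a localization of $R_Q$. Hence the image $S|_F\subset\Z^{V(F)}$ of a resolving set $S$ is resolving for $F$.

\begin{lem}\label{lem:max}
If $S\subset S'$ are both resolving for $Q$, then $S=S'$.
\end{lem}

\begin{proof}
Let $a'\in S'$. By Proposition \ref{prop:IW} we have $R_Q(a')\in\add M_S$. We localize at a closed point $x$ of the closed orbit of $U_Q$. The modules of rank one then have local endomorphism rings, so the Krull--Schmidt--Azumaya theorem gives $a\in S$ with $R_Q(a')_x\cong R_Q(a)_x$. The locus where $\sum(a'_v-a_v)D_v$ is Cartier is open and torus-invariant and contains $x$, so it is all of $U_Q$. An invariant Cartier divisor on $U_Q$ is the divisor of a character. Hence $a'\in a+N^\vee\subset S$.
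\end{proof}

The definition of a resolving set makes sense with $N$ replaced by any sublattice of finite index which contains $V(Q)$.

\begin{lem}\label{lem:cover}
Let $N'\subset N$ be such a sublattice. If $S$ is resolving with respect to $N'$, then it is resolving with respect to $N$.
\end{lem}

\begin{proof}
Let $R'$ and $M'$ be the ring and the module defined with respect to $N'$, and put $G=N/N'$. Then $R_Q=(R')^G$, and $M'$ is $G$-equivariant. The cover $\Spec R'\to U_Q$ is \'etale in codimension one, because each vertex is primitive in both lattices. The natural map
$$\End_{R'}(M')\rtimes G\to\End_{R_Q}(M')$$
is therefore an isomorphism in codimension one. Both sides are reflexive, so it is an isomorphism. The left-hand side is MCM and has finite global dimension. Finally, decomposing $M'$ under $G$ gives $M'\cong\bigoplus_{a\in S/N^\vee}R_Q(a)$ as an $R_Q$-module.
\end{proof}

\begin{lem}\label{lem:pyramid}
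(1) If $Q$ is a simplex, then $\Z^{V(Q)}$ is its unique resolving set.\\
(2) Let $Q$ be a $d$-dimensional pyramid over $F$, and let $S$ be resolving for $F$. Then $\{a\in\Z^{V(Q)}\mid a|_F\in S\}$ is resolving for $Q$.
\end{lem}

\begin{proof}
(1) Take $N'$ with a basis containing $V(Q)$. Then $R'$ is regular and $\Z^{V(Q)}$ is a single $N'^\vee$-orbit. The claim follows from Lemmas \ref{lem:cover} and \ref{lem:max}.

(2) Let $v$ be the apex, and put $N_F=N\cap\R F$ and $N'=N_F\oplus\Z v$. If $R_0$ is the toric ring of $F$ with respect to $N_F$, then $R_F\cong R_0[t^{\pm1}]$ and $R'\cong R_0[t]$. The set $S$ defines a module $M_0$ over $R_0$ with $M_S\cong M_0[t^{\pm1}]$. An $R_0$-algebra is MCM of finite global dimension if its Laurent extension is, so $M_0$ gives an NCCR. Then so does $M_0[t]$, and Lemma \ref{lem:cover} applies.
\end{proof}

\subsection{Quasi-symmetric polytopes}\label{2.3}

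Let $\beta_v\in\Cl(U_Q)_\R$ be the class of $D_v$. Note that $\sum_v\beta_v=0$. We call $Q$ \emph{quasi-symmetric} if $\sum_{\beta_v\in\ell}\beta_v=0$ for every line $\ell\subset\Cl(U_Q)_\R$ through the origin. This is automatic when $Q$ has at most $\dim Q+2$ vertices.

For a face $F$ of $Q$, the space $\Cl(U_F)_\R$ is the quotient of $\Cl(U_Q)_\R$ by the span of the $\beta_v$ with $v\notin F$. If a line is not contained in this span, then all the $\beta_v$ on it have $v\in F$. It follows that faces of quasi-symmetric polytopes are quasi-symmetric.

Consider the centrally symmetric zonotope
$$\nabla_Q=\Big\{\sum_v t_v\beta_v\ \Big|\ |t_v|\le\tfrac14\Big\}=\tfrac12\Big\{\sum_v t_v\beta_v\ \Big|\ -1\le t_v\le0\Big\}.$$
For $\theta\in\R^{V(Q)}$, let $S_Q(\theta)$ be the set of $a\in\Z^{V(Q)}$ such that the class of $a-\theta$ lies in $\nabla_Q$. The projection to a face maps $\nabla_Q$ to $\nabla_F$, so that
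\begin{equation}\label{eq:window}
S_Q(\theta)|_F\subset S_F(\theta|_F).
\end{equation}

\begin{thm}[\cite{SV1}]\label{thm:SV}
Let $Q$ be quasi-symmetric, and let $\eta\in\R^{V(Q)}$ be a vector whose class is parallel to no facet of $\nabla_Q$. Then $S_Q(s\eta)$ is resolving for all sufficiently small $s>0$.
\end{thm}

Let us explain how this follows from the formulation in \cite[\S1.6]{SV1}. There one considers a quasi-symmetric representation of a torus which is generic, that is, whose points with closed orbit and trivial stabilizer have a complement of codimension at least two. It is shown that the modules of covariants for the characters in the half-zonotope, displaced slightly in a general direction, give an NCCR of the invariant ring. If $V(Q)$ generates a direct summand of $N$, then $\Cl(U_Q)$ is torsion-free, and the Cox construction presents $U_Q$, up to a torus factor, as the quotient of a generic representation with weights $\beta_v$. The general case reduces to this one by Lemma \ref{lem:cover}.

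\section{Tilting modules over sheaves of algebras}\label{3}

In this section $f:W\to\Spec R$ is a projective morphism whose fibers have dimension at most one, $\cO_W(1)$ is an ample and globally generated line bundle, and $\cA$ is a coherent sheaf of $\cO_W$-algebras.

\subsection{Universal extensions}\label{3.1}

A coherent $\cA$-module $E$ is \emph{locally projective} if it is locally a direct summand of some $\cA^{\oplus n}$. For such $E$ and any quasi-coherent $\cA$-module $G$ we have
$$\Ext^i(E,G)=H^i(W,\sHom_\cA(E,G)).$$
These groups vanish for $i\ge2$, and they are finite $R$-modules when $G$ is coherent. In particular,
\begin{equation}\label{eq:right}
\text{the functor }\Ext^1(E,-)\text{ preserves surjections.}
\end{equation}
A short exact sequence whose last term is locally projective is locally split. We also recall the following fact.

\begin{lem}[{\cite[Lemma 3.2.2]{V1}}]\label{lem:VdB}
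If $G$ is a quasi-coherent sheaf on $W$ with $H^*(W,G)=H^*(W,G(-1))=0$, then $G=0$.
\end{lem}

\begin{lem}\label{lem:univ}
Let $E$ and $T$ be locally projective.\\
(1) There is an exact sequence $0\to T^{\oplus a}\to E'\to E\to0$ such that $\Ext^1(E',G)=0$ for every quotient $G$ of $T$ with $\Ext^1(T,G)=0$.\\
(2) If $\Ext^1(T,T)=0$, there is an exact sequence $0\to E\to E''\to T^{\oplus b}\to0$ such that $\Ext^1(T,E'')=0$.
\end{lem}

\begin{proof}
For (1), take the extension defined by generators $\xi_1,\dots,\xi_a$ of the $R$-module $\Ext^1(E,T)$. If $q:T\to G$ is surjective, the classes $q_*\xi_i$ generate $\Ext^1(E,G)$ by (\ref{eq:right}). Hence the connecting map $\Hom(T^{\oplus a},G)\to\Ext^1(E,G)$ is surjective, and $\Ext^1(E',G)$ embeds into $\Ext^1(T^{\oplus a},G)$.

For (2), take the extension defined by generators of $\Ext^1(T,E)$. Then $\Hom(T,T^{\oplus b})\to\Ext^1(T,E)$ is surjective, and $\Ext^1(T,E'')$ embeds into $\Ext^1(T,T^{\oplus b})=0$.
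\end{proof}

\subsection{Construction of tilting modules}\label{3.2}

\begin{dfn}\label{dfn:tilting}
Let $\ep\in H^0(W,\cA)$ be an idempotent. A coherent $\cA$-module $T$ is \textbf{$\ep$-tilting} if
\begin{enumerate}
\item[(a)] $T$ is locally a direct summand of some $(\ep\cA)^{\oplus n}$,
\item[(b)] $\Ext^1(T,T)=0$, and
\item[(c)] every quasi-coherent $\cA$-module $G$ with $\Ext^*(T,G)=0$ satisfies $G\ep=0$.
\end{enumerate}
A \textbf{tilting module} is a $1$-tilting module.
\end{dfn}

\begin{lem}\label{lem:gen}
Let $T$ be $\ep$-tilting and let $G$ be a coherent $\cA$-module with $\Ext^1(T,G)=0$. Then the submodule $G\ep\cA\subset G$ is a quotient of some $T^{\oplus n}$.
\end{lem}

\begin{proof}
Let $I$ be the image of the map $T^{\oplus n}\to G$ given by generators of the $R$-module $\Hom(T,G)$. Then $\Hom(T,I)=\Hom(T,G)$. By (\ref{eq:right}) we have $\Ext^1(T,I)=0$ and $\Ext^1(T,G/I)=0$. The long exact sequence now gives $\Hom(T,G/I)=0$. Thus $(G/I)\ep=0$ by (c), that is, $G\ep\cA\subset I$. The other inclusion holds since $T=T\ep\cA$ by (a).
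\end{proof}

The next proposition is the main step.

\begin{prop}\label{prop:step}
Let $\ep,e\in H^0(W,\cA)$ be orthogonal idempotents such that
$$H^1(W,\,e\cA e/e\cA\ep\cA e)=0.$$
If $T$ is $\ep$-tilting, then there is a module $F$ such that $T\oplus F$ is $(\ep+e)$-tilting.
\end{prop}

\begin{proof}
For an $\cA$-module $G$ we write $\overline G=G/G\ep\cA$. This functor commutes with twisting by line bundles and preserves locally split exact sequences. By (a) we have
\begin{equation}\label{eq:kill}
\overline T=0\qquad\text{and}\qquad\sHom_\cA(T,\overline G)=0\ \text{ for all }G.
\end{equation}

\emph{Step 1.} Put $E_0=e\cA$. Since $\sHom_\cA(E_0,G)=Ge$, the assumption says that $\Ext^1(E_0,\overline{E_0})=0$. Twisting gives $\Ext^1(E_0(1),\overline{E_0}(1))=0$. The module $\overline{E_0}(1)$ is a quotient of a direct sum of copies of $\overline{E_0}$, so $\Ext^1(E_0,\overline{E_0}(1))=0$ by (\ref{eq:right}).

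Lemma \ref{lem:univ}(1) provides an exact sequence
\begin{equation}\label{eq:E1}
0\to E_0^{\oplus c}\to E_1\to E_0(1)\to0
\end{equation}
with $\Ext^1(E_1,\overline{E_0})=0$. The vanishing statements above also give $\Ext^1(E_1,\overline{E_0}(1))=0$. Put $E=E_0\oplus E_1$. Since $\overline E$ is an extension of $\overline{E_0}(1)$ by copies of $\overline{E_0}$, we obtain
\begin{equation}\label{eq:EEbar}
\Ext^1(E,\overline E)=0.
\end{equation}

\emph{Step 2.} Applying the two parts of Lemma \ref{lem:univ} in turn, we find exact sequences
\begin{equation}\label{eq:F}
0\to T^{\oplus a}\to F'\to E\to0,\qquad 0\to F'\to F\to T^{\oplus b}\to0
\end{equation}
with $\Ext^1(F',T)=0$ and $\Ext^1(T,F)=0$. The second sequence and (b) give $\Ext^1(F,T)=0$. The sequences (\ref{eq:E1}) and (\ref{eq:F}) are locally split, so $T\oplus F$ satisfies (a) for the idempotent $\ep+e$.

\emph{Step 3.} To prove (b) for $T\oplus F$, it remains to show that $\Ext^1(F,F)=0$. We use the sequence
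$$0\to F\ep\cA\to F\to\overline F\to0.$$
Since $\Ext^1(T,F)=0$, Lemma \ref{lem:gen} shows that $F\ep\cA$ is a quotient of some $T^{\oplus n}$. Hence $\Ext^1(F,F\ep\cA)=0$, by (\ref{eq:right}) and the vanishing of $\Ext^1(F,T)$. On the other hand, (\ref{eq:kill}) and (\ref{eq:F}) give $\overline F\cong\overline{F'}\cong\overline E$ and
$$\sHom_\cA(F,\overline E)\cong\sHom_\cA(F',\overline E)\cong\sHom_\cA(E,\overline E).$$
Therefore $\Ext^1(F,\overline F)\cong\Ext^1(E,\overline E)$, which vanishes by (\ref{eq:EEbar}).

\emph{Step 4.} Suppose that $\Ext^*(T\oplus F,G)=0$. Then $G\ep=0$. By (\ref{eq:F}) we have $\Ext^*(E,G)=0$, and by (\ref{eq:E1}) this implies $\Ext^*(E_0,G)=\Ext^*(E_0(1),G)=0$. In other words, $Ge$ and $Ge(-1)$ have no cohomology. Thus $Ge=0$ by Lemma \ref{lem:VdB}, which proves (c).
\end{proof}

\begin{thm}\label{thm:tilting}
Let $e_1,\dots,e_r\in H^0(W,\cA)$ be orthogonal idempotents with sum $1$, and put $\ep_j=e_1+\dots+e_j$ and $\ep_0=0$. Assume that
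\begin{equation}\label{eq:hyp}
H^1(W,\,e_j\cA e_j/e_j\cA\ep_{j-1}\cA e_j)=0\qquad(j=1,\dots,r).
\end{equation}
Then $\cA$ has a tilting module $T$, and $\RHom(T,-)$ is an equivalence from $D(\Qcoh\cA)$ to the derived category of $\End(T)$-modules.
\end{thm}

\begin{proof}
The zero module is $\ep_0$-tilting, so $T$ exists by Proposition \ref{prop:step} and induction. Since $W$ has cohomological dimension at most one, every complex $G$ gives exact sequences
\begin{equation}\label{eq:ss}
0\to\Ext^1(T,\mathcal H^{i-1}(G))\to H^i\RHom(T,G)\to\Hom(T,\mathcal H^i(G))\to0.
\end{equation}
By (c), the vanishing of $\RHom(T,G)$ forces $G=0$. As $T$ is locally projective, it is thus a compact generator, and $\RHom(T,T)=\End(T)$. The equivalence follows from derived Morita theory \cite{Ke}.
\end{proof}

Since $H^1(W,-)$ is right exact, (\ref{eq:hyp}) holds whenever $H^1(W,e_j\cA e_j)=0$ for all $j$. This gives Theorem \ref{main:tilting}.

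\subsection{Descent of NCCRs}\label{3.3}

\begin{prop}\label{prop:descent}
Assume that $f$ is birational, that $W$ and $\Spec R$ are normal Gorenstein varieties, and that $\omega_W\cong f^*\omega_R$. Let $\cM=\cM_1\oplus\dots\oplus\cM_r$ be a reflexive sheaf on $W$ which gives an NCCR on each member of an affine open cover. If $\cA=\sEnd(\cM)$ and the projections $e_j$ onto $\cM_j$ satisfy (\ref{eq:hyp}), then $R$ has an NCCR.

In particular, this is the case if $H^1(W,\cO_W)=0$ and every $\cM_j$ has rank one.
\end{prop}

\begin{proof}
Let $T$ be a tilting module, and put $\cN=T\otimes_\cA\cM$, $\cB=\sEnd_\cA(T)$ and $\Lambda=H^0(W,\cB)$. Since $T$ is locally a summand of $\cA^{\oplus n}$, the sheaf $\cN$ is reflexive, $\cB$ is MCM, and the natural map $\cB\to\sEnd_{\cO_W}(\cN)$ is an isomorphism.

We first show that $\Lambda$ is MCM. The trace form identifies $\cB$ with its dual over the locus where $\cN$ is locally free, and hence everywhere by reflexivity. As $\cB$ is MCM and $W$ is Gorenstein, we get $R\sHom(\cB,\cO_W)\cong\cB$. We have $Rf_*\cB=\Lambda$ by (b), and $f^!R\cong\cO_W$ by crepancy. Grothendieck duality gives
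$$\RHom_R(\Lambda,R)\cong Rf_*R\sHom(\cB,\cO_W)\cong\Lambda.$$
Thus $\Ext^i_R(\Lambda,R)=0$ for $i>0$, and $\Lambda$ is MCM because $R$ is Gorenstein.

Let $M$ be the double dual of $H^0(W,\cN)$. The morphism $f$ is an isomorphism over the complement of a closed subset of codimension at least two. Hence $\Lambda\to\End_R(M)$ is an isomorphism in codimension one between reflexive modules, so it is an isomorphism.

It remains to bound the global dimension. Let $g$ bound the global dimensions of $\cA$ on a finite affine cover. The local-to-global spectral sequence shows that $\Ext^i$ vanishes between coherent $\cA$-modules for $i>g+1$. A finitely generated $\Lambda$-module $L$ corresponds to the complex $L\otimes^{\mathbf L}_\Lambda T$, which has coherent cohomology. By (\ref{eq:ss}) and (c), this cohomology lies in degrees $-1$ and $0$. Hence $\Ext^i_\Lambda$ vanishes between finitely generated modules for $i>g+2$. Since $\Lambda$ is noetherian, it has finite global dimension.

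For the last assertion, note that $e_j\cA e_j=\cO_W$ if $\cM_j$ has rank one.
\end{proof}

\subsection{Examples}\label{3.4}

\begin{ex}[Orders on $\mathbb P^1$]
Let $D_1,D_2$ be effective divisors on $W=\mathbb P^1$, of degrees $d_1,d_2$, and let
$$\cA=\begin{pmatrix}\cO&\cO(-D_1)\\ \cO(-D_2)&\cO\end{pmatrix}.$$
The module $e_1\cA(k)\oplus e_2\cA$ has no self-extensions if and only if $k-d_1\ge-1$ and $-k-d_2\ge-1$. For $d_1+d_2\ge3$ there is no such $k$, so no direct sum of twists of $e_1\cA$ and $e_2\cA$ is tilting. Theorem \ref{thm:tilting} applies for all $D_1$ and $D_2$.

Some hypothesis on the diagonal blocks is needed. If $\cA$ is the direct image of the structure sheaf of an elliptic double cover of $\mathbb P^1$, then every nonzero coherent module has self-extensions.
\end{ex}

\begin{ex}[Orbifolds]\label{ex:orbifold}
Assume that $H^1(W,\cO_W)=0$, and let $\pi:\mathcal Y\to W$ be the coarse moduli map of a Deligne--Mumford stack. Suppose that there are line bundles $L_1,\dots,L_r$ on $\mathcal Y$ whose fibers at each point include all irreducible representations of the stabilizer. Put $L=\bigoplus L_j$. Then $\pi_*\sHom(L,-)$ is an equivalence from $\Qcoh\mathcal Y$ to $\Qcoh\cA$ for $\cA=\pi_*\sEnd(L)$, and locally projective modules correspond to vector bundles. Since $e_j\cA e_j=\cO_W$, the stack $\mathcal Y$ has a tilting bundle.

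Such line bundles exist whenever $\mathcal Y$ is the quotient of a scheme by a diagonalizable group, because characters of subgroups extend. In particular, \emph{every toric Deligne--Mumford stack whose coarse space has a projective toric morphism to an affine toric variety, with fibers of dimension at most one, has a tilting bundle.}
\end{ex}

\section{Proof of the main result}\label{4}

Let $P$ be a lattice polytope of dimension $d$. Let $H_1,\dots,H_k$ be hyperplanes in its affine span which meet the interior $P^\circ$ and satisfy $H_i\cap H_j\cap P^\circ=\emptyset$ for $i\ne j$. The cells are the closures of the connected components of $P^\circ\setminus\bigcup H_i$, and the walls are the polytopes $F_i=P\cap H_i$. We assume that all cells are lattice polytopes, so that we have a split subdivision. This is a subdivision by compatible splits in the sense of \cite{HJ}, except that new lattice vertices are allowed. We now prove the following.

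\begin{thm}[=Theorem \ref{main1}]\label{main2}
The ring $R_P$ has an NCCR in each of the following cases.
\begin{enumerate}
\item[(1)] Every cell is quasi-symmetric.
\item[(2)] Every cell has a resolving set, and every wall is a simplex.
\item[(3)] One cell $Q_0$ has a resolving set, and every other cell is a pyramid over its wall facing $Q_0$.
\item[(4)] For every cell $Q$ the ring $R_Q$ has an NCCR given by a module with a summand of rank one, and every wall is a unimodular simplex.
\end{enumerate}
\end{thm}

We begin with the combinatorics of the subdivision. The cells and their faces form a polyhedral complex, whose set of vertices we denote by $\cV$. The relative interior $H_j\cap P^\circ$ of $F_j$ is connected and misses $H_i$ for $i\ne j$. Hence
\begin{equation}\label{eq:side}
F_j\text{ lies in one of the closed half-spaces bounded by }H_i,
\end{equation}
and each wall is a common facet of exactly two cells. Consider the graph with a node for each cell and an edge for each wall. It is connected, and it is disconnected by the removal of any edge, so it is a tree. The wall of a cell \emph{facing} $Q_0$ is the first edge on the path from that cell to $Q_0$. If $F_i$ lies on the path between two cells $Q$ and $Q'$, then these cells are on opposite sides of $H_i$, so that
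\begin{equation}\label{eq:path}
Q\cap Q'\subset F_i.
\end{equation}

The cones over the faces of the subdivision form a fan. Let $W$ be its toric variety, which is covered by the charts $U_Q$, and let $f:W\to U_P$ be the induced proper birational morphism.

\begin{lem}\label{lem:W}
The variety $W$ is normal and Gorenstein with $H^1(W,\cO_W)=0$. The morphism $f$ is projective and crepant, and its fibers have dimension at most one.
\end{lem}

\begin{proof}
All the ray generators lie at height one, so $W$ is Gorenstein and $f$ is crepant. The vanishing holds since the support of the fan is convex \cite[\S9.2]{CLS}. Let $h_i\in N^\vee$ be an equation of $H_i$. The function $\sum_i|h_i|$ is convex, and its domains of linearity on the cone over $P$ are exactly the cones over the cells. Thus $f$ is projective \cite[\S7.2]{CLS}.

Let $\tau$ be a face of the subdivision and let $G$ be the smallest face of $P$ containing it. The orbit of $\tau$ maps onto the orbit of $G$ with fibers of dimension $\dim G-\dim\tau$. Suppose that this number is at least two. The affine span of $\tau$ is cut out in that of $G$ by the hyperplanes $H_i$ containing $\tau$. Hence two of them, say $H_i$ and $H_j$, cut out distinct hyperplanes in the span of $G$. Both pass through a relative interior point of $G$. Then $G\cap H_j\subset F_j$ has points strictly on both sides of $H_i$, contrary to (\ref{eq:side}).
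\end{proof}

We call a choice of resolving sets $S_Q$ for all cells $Q$ \emph{compatible} if $S_Q|_F=S_{Q'}|_F$ whenever $Q$ and $Q'$ share a wall $F$.

\begin{prop}\label{prop:glue}
If there is a compatible choice of resolving sets, then $R_P$ has an NCCR.
\end{prop}

\begin{proof}
We claim that, for any cell $Q$, each $a\in S_Q$ extends to a function $\tilde a:\cV\to\Z$ whose restriction to every cell $Q'$ lies in $S_{Q'}$. Put $a_Q=a$ and move outwards from $Q$ along the tree. Suppose that $a_{Q'}\in S_{Q'}$ has been chosen and that $Q''$ is the next cell, across a wall $F$. By compatibility we can choose $a_{Q''}\in S_{Q''}$ with $a_{Q''}|_F=a_{Q'}|_F$. If a vertex belongs to two cells, then by (\ref{eq:path}) it belongs to all the walls between them. The chosen functions therefore agree at common vertices, which proves the claim.

We apply this to representatives of $S_Q/N^\vee$ for all cells $Q$, and obtain functions $\tilde a_1,\dots,\tilde a_r$. Put
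$$\cM_j=\cO_W\Big(\sum_{v\in\cV}\tilde a_j(v)D_v\Big),\qquad\cM=\bigoplus_j\cM_j .$$
For every cell $Q$ we have $\add H^0(U_Q,\cM)=\add M_{S_Q}$, so $\cM$ gives an NCCR on $U_Q$. The assertion follows from Lemma \ref{lem:W} and Proposition \ref{prop:descent}.
\end{proof}

\noindent{\it Proof of Theorem \ref{main2}.}

In the first three cases it suffices, by Proposition \ref{prop:glue}, to find compatible resolving sets.

(1) The walls are quasi-symmetric as well, by Subsection \ref{2.3}. For each cell or wall $Q$ the map $\R^{\cV}\to\Cl(U_Q)_\R$ is surjective. Hence a general $\eta\in\R^\cV$ satisfies the hypothesis of Theorem \ref{thm:SV} for all of them at once. For $\theta=s\eta$ with $s>0$ small, all the sets $S_Q(\theta|_Q)$ are resolving. If $F$ is a wall of a cell $Q$, then (\ref{eq:window}) and Lemma \ref{lem:max} give $S_Q(\theta|_Q)|_F=S_F(\theta|_F)$. The right-hand side depends only on $F$, as required.

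(2) By Lemma \ref{lem:pyramid}(1), any choice of resolving sets is compatible.

(3) We start with a resolving set for $Q_0$ and move outwards along the tree. Suppose that $S_{Q}$ has been chosen and that $Q'$ is the next cell, across a wall $F$. Put $S_{Q'}=\{a\mid a|_F\in S_Q|_F\}$. This set is resolving by Lemma \ref{lem:pyramid}(2), and $S_{Q'}|_F=S_Q|_F$.

(4)  For each cell $Q$, let $M_Q$ give an NCCR of $R_Q$. Replacing $M_Q$ by $\Hom(L,M_Q)$ for a summand $L$ of rank one, we may assume that $R_Q$ is a summand. Then $M_Q$ is a summand of $\End(M_Q)$, so it is MCM. For a wall $F$ of $Q$ we have $U_F\cong\C^{d}\times\C^*$. Thus $M_Q|_{U_F}$ is locally free, and hence free by \cite{Sw}. We fix a trivialization for each such $F$.

Let $W_F$ be the union of the charts of the cells which $F$ separates from $Q$. By (\ref{eq:path}) we have $W_F\cap U_Q=U_F$, and $W_F\cap W_{F'}\subset U_Q$ for distinct walls $F,F'$ of $Q$. We can therefore glue $M_Q$ to a free sheaf on each $W_F$, using the chosen trivializations on $U_F$ and their composites on $W_F\cap W_{F'}$. This gives a reflexive sheaf $\cM_Q$ on $W$ which extends $M_Q$ and is free on the chart of every other cell.

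Put $\cM_1=\cO_W$ and $\cM_2=\bigoplus_Q\cM_Q$. Then $\cM=\cM_1\oplus\cM_2$ gives an NCCR on every $U_Q$. Condition (\ref{eq:hyp}) holds for $j=1$ since $H^1(W,\cO_W)=0$. The sheaf $e_2\cA e_2/e_2\cA e_1\cA e_2$ vanishes wherever $\cM$ is locally free, in particular on $U_F$ for every wall $F$. By (\ref{eq:path}), its support is the disjoint union of its intersections with the affine charts $U_Q$, so the support is affine. Thus (\ref{eq:hyp}) also holds for $j=2$, and Proposition \ref{prop:descent} applies.
\qed

\vspace{3mm}

We close with some applications of the theorem.

\begin{ex}[Stacked polytopes]\label{ex:stacked}
A polytope is \emph{stacked} if it is obtained from a simplex by repeatedly adding a vertex beyond one facet and beneath all the others. The simplices attached in this process triangulate it, and all their faces of codimension two lie on the boundary. Hence each interior $(d-1)$-simplex is a whole hyperplane section, and for a stacked lattice polytope we obtain a split subdivision. By case (1), $R_P$ has an NCCR.

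A simplicial polytope $P$ with at least $d+3$ vertices is not quasi-symmetric. Indeed, otherwise take a line $\ell$ containing a nonzero $\beta_v$. The indicator function of $\{v\mid 0\ne\beta_v\in\ell\}$ then has class zero, so it is the restriction of an affine function. Its zeros form a proper face $F$ with $\Cl(U_F)_\R=\Cl(U_P)_\R/\ell\ne0$, and such a face is not a simplex. So these stacked polytopes are not covered by Theorem \ref{thm:SV}.
\end{ex}

\begin{ex}[Bipyramids]
Let $F$ be a lattice polytope with a resolving set, for instance any lattice polygon \cite{Br}. Let $P$ be a lattice polytope which is the union of two pyramids over $F$, with apexes at arbitrary lattice distances on opposite sides of $F$. Then $R_P$ has an NCCR by Lemma \ref{lem:pyramid}(2) and case (3).
\end{ex}

\begin{ex}[Higher rank is necessary]\label{ex:prism}
Let $(\C^*)^2$ act on $\C^6$ with weights
$$(3,0),\ (0,3),\ (-3,-3),\ (-1,0),\ (0,-1),\ (1,1).$$
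The invariant ring has no splitting NCCR \cite{SV1}, and an NCCR for it was constructed in \cite{SV2}. The minimal positive relations among the weights are given by three pairs and two triples, so the polytope is combinatorially a triangular prism. The plane through the three neighbors of a vertex cuts it into a tetrahedron and a pyramid with five vertices. Case (1) thus applies, as it does to every lattice polytope of this combinatorial type. In this example the sheaf $\cM$ of Proposition \ref{prop:glue} is a direct sum of sheaves of rank one, while the module $M$ produced from it cannot be.
\end{ex}

\begin{rem}
Our method gives nothing when no hyperplane through the interior cuts $P$ into two lattice polytopes. An example is a combinatorial octahedron whose edges are primitive and which has no four coplanar vertices. The proof of Proposition \ref{prop:step} depends on (\ref{eq:right}), which fails for fibers of dimension two. Van den Bergh's conjecture therefore remains open in general.
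\end{rem}

\appendix
\section{List of Symbols}

\noindent
\begin{longtable}{l l l}
$U_Q=\Spec R_Q$ & the toric variety of the cone over $Q$ & \S\ref{2.1}\\
$R_Q(a)$ & the module of rank one given by $a\in\Z^{V(Q)}$ & \S\ref{2.1}\\
$M_S$ & the module given by a resolving set $S$ & \S\ref{2.2}\\
$\beta_v$ & the class of $D_v$ in $\Cl(U_Q)_\R$ & \S\ref{2.3}\\
$\nabla_Q$ & the half-zonotope & \S\ref{2.3}\\
$S_Q(\theta)$ & the set of $a$ with $[a-\theta]\in\nabla_Q$ & \S\ref{2.3}\\
$f:W\to\Spec R$ & a projective morphism with fibers of dimension $\le1$ & \S\ref{3}\\
$\cA$ & a coherent sheaf of $\cO_W$-algebras & \S\ref{3}\\
$\overline G$ & $:=G/G\ep\cA$ & \S\ref{3.2}\\
$\ep_j$ & $:=e_1+\dots+e_j$ & \S\ref{3.2}\\
$H_i,\ F_i$ & the hyperplanes and walls of a split subdivision & \S\ref{4}\\
$\cV$ & the set of vertices of the subdivision & \S\ref{4}
\end{longtable}

\end{document}
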